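\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[margin=1in]{geometry}

\newcommand\dd{\,\mathrm{d}}
\newcommand\EE{{\mathbb E}}
\newcommand\RR{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]

\begin{document}
\title{A short proof that common graphs have arbitrary chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is $k$-common if, among all $k$-edge-colorings of a large complete graph,
the random one has asymptotically the fewest monochromatic copies of $H$; the $2$-common graphs are called common.
Kr\'al', Volec and Wei proved that, for every $k\ge 2$, there are connected $k$-common graphs of every chromatic number.
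We give a short and self-contained proof of their theorem.
It uses the inequalities of Cauchy--Schwarz and Jensen and a basic Ramsey-type induction,
and it needs no spectral theory, entropy, cut norm or graphs of large girth.

The proof also gives more.
Every $K_4$-free graph is an induced subgraph of a connected common graph, as conjectured by Behague, Morrison and Noel,
and every triangle-free graph is an induced subgraph of a connected $k$-common graph for each $k\ge 3$.
In both statements, the assumption is known to be necessary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By Ramsey's Theorem~\cite{Ram30}, monochromatic copies of a fixed graph $H$ cannot be avoided
when the edges of a large complete graph are colored with $k$ colors.
The Ramsey multiplicity problem asks how few such copies there can be.
The graph $H$ is called \emph{$k$-common} if the uniformly random coloring is asymptotically optimal,
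and \emph{common} if this is the case for $k=2$.

The triangle is common by a result of Goodman~\cite{Goo59}.
Erd\H os~\cite{Erd62} expected the same of all complete graphs, and Burr and Rosta~\cite{BurR80} of all graphs,
but counterexamples were found by Thomason~\cite{Tho89} and Sidorenko~\cite{Sid89}.
In fact, a common graph cannot contain $K_4$, as shown by Jagger, \v S\v tov\'\i\v cek and Thomason~\cite{JagST96},
and a $3$-common graph cannot contain a triangle, as shown by Cummings and Young~\cite{CumY11}.

These obstructions make it hard to find examples with large chromatic number.
The first $4$-chromatic common graph was identified with the help of flag algebras
by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HatHKNR12},
and the first non-bipartite $k$-common graphs for $k\ge 3$ are due to Kr\'al', Noel, Norin, Volec and Wei~\cite{KraNNVW22}.
Whether the chromatic number of a common graph can be arbitrarily large was asked in~\cite{HatHKNR12} and~\cite[Problem 2.28]{ConFS15}.
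Kr\'al', Volec and Wei gave the following answer.

\begin{theorem}[Kr\'al', Volec and Wei~\cite{KraVW25}]
\label{thm:main}
For all integers $k\ge 2$ and $\ell\ge 1$, some connected graph of chromatic number $\ell$ is $k$-common.
In particular, there are connected common graphs of every chromatic number.
\end{theorem}

Their examples join a graph of girth at least $50$ to a complete bipartite graph by a long path.
The analysis involves a classification of the subgraphs in a perturbative expansion into eight types,
an entropy estimate, a delicate spectral argument, and an induction on the number of colors.
We know of no other proof; the highly connected examples of Ko and Lee~\cite{KL23} take Theorem~\ref{thm:main} as an input.

We give a short proof of Theorem~\ref{thm:main} using a different family of graphs.
Let us call a graph \emph{$2$-admissible} if it is $K_4$-free, and \emph{$k$-admissible} for $k\ge 3$ if it is triangle-free.
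What we prove is the following stronger statement, which was obtained in~\cite{KraVW25} for graphs $G$ of girth at least $50$.

\begin{theorem}
\label{thm:induced}
Let $k\ge 2$. Every $k$-admissible graph $G$ is an induced subgraph
of a connected $k$-common graph with chromatic number $\max\{\chi(G),2\}$.
\end{theorem}

The case $k=2$ confirms a conjecture of Behague, Morrison and Noel~\cite[Section 7]{BehMN25}.
Since $k$-common graphs with $k\ge 3$ are $3$-common~\cite[Theorem 13]{JagST96},
the two obstructions above show that every $k$-common graph is $k$-admissible.
Hence, Theorem~\ref{thm:induced} yields a characterization.

\begin{corollary}
Let $k\ge 2$. A graph is a subgraph of a $k$-common graph if and only if it is $k$-admissible.
\end{corollary}

\subsection{Proof motivation}

Take $K_{n,n}$ and join each vertex of one part by a single edge to its own copy of $G$.
We show that the resulting graph $H_n$ is $k$-common when $n$ is large.

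Scale the monochromatic density of each graph so that it equals $1$ in the random coloring,
and let $1+\gamma$ be the scaled density of $C_4$ in a given coloring.
Two applications of Jensen's inequality bound the scaled density of $H_n$ from below by a power of $\EE[c^2u^{2/n}]$.
Here, $c$ is the scaled number of common neighbors of two random vertices in a random color,
and $u$ is the scaled number of ways to attach a copy of $G$ to both of them.
We have $\EE[c^2]=1+\gamma$, so it suffices to show that the factor $u^{2/n}$ costs at most $\gamma$.
The densities involved deviate from $1$ by only $O(\gamma)$, and the exponent $2/n$ makes the implied constant irrelevant.
This works unless $u$ is tiny while $c$ is not,
which can happen only if many vertices lie in few copies of $G$ of some color.
In that case, another color has density noticeably above $1/k$ on a large set,
and the $n^2$ edges of $K_{n,n}$ turn this advantage into a surplus of copies of $H_n$.

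\subsection{Proof overview}

Lemma~\ref{lm:estimate} in Section~\ref{sec:prelim} provides the $O(\gamma)$ bound; admissibility is needed only for this lemma.
The two cases just described are treated in Sections~\ref{sec:local} and~\ref{sec:nonlocal}
and are combined in Section~\ref{sec:main}.
We borrow the terms local and non-local regime from~\cite{KraVW25},
although our local regime does not require the coloring to be close to random.

Several ingredients come from earlier work.
The closest construction is that of~\cite{KraNNVW22}, where copies of $C_5$ are pasted on one part of a complete bipartite graph.
The reduction by Jensen's inequality, the use of weight functions, and
the idea that a part sparse in one color favors the other colors all appear in~\cite{KraNNVW22}, and also in~\cite{KraVW25}.
Lemma~\ref{lm:estimate} uses the expansion and the Cauchy--Schwarz technique of Lov\'asz~\cite{Lov11}.
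Lemma~\ref{lm:ramsey} is a multicolor form of the folklore fact that locally dense graphs have many cliques,
see~\cite{Lee21,KraVW25}, and its proof follows the neighborhood argument of Erd\H os and Szekeres~\cite{ErdS35}.
The simplification has three sources:
we average over the colors from the start,
we replace all spectral analysis by the pointwise inequality of Claim~\ref{cl:pointwise},
and we handle all sparse colors at once instead of by induction on $k$.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, $v(F)$ and $e(F)$ are the numbers of vertices and edges of a graph $F$,
and $[k]=\{1,\ldots,k\}$.
All sets and functions are Borel, $\mu$ is the Lebesgue measure,
and each variable of integration ranges over $[0,1]$ unless stated otherwise.

\subsection{Graph limits}

We need only the language of graph limits, for which see~\cite{Lov12}.
A \emph{kernel} is a bounded symmetric function $U:[0,1]^2\to\RR$, and a \emph{graphon} is a kernel with values in $[0,1]$.
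The \emph{density} of a graph $F$ in a kernel $U$ is
\begin{equation}
t(F,U)=\int\prod_{vw\in E(F)}U(x_v,x_w)\prod_{v\in V(F)}\dd x_v.
\label{eq:t}
\end{equation}
A \emph{weight} is a function $h:[0,1]\to[0,1]$ with $\|h\|_1>0$.
We write $t^h(F,U)$ for the integral \eqref{eq:t} with each $\mathrm{d}x_v$ replaced by $h(x_v)\dd x_v$.

A \emph{$k$-coloring} is a $k$-tuple of graphons $W_1,\ldots,W_k$ whose sum is $1$ everywhere.
Given a $k$-coloring, we set
\[T(F)=\frac1k\sum_{i\in[k]}t(F,kW_i)=k^{e(F)-1}\sum_{i\in[k]}t(F,W_i).\]
In this notation, $F$ is $k$-common if and only if $T(F)\ge 1$ for every $k$-coloring.

The symbol $\EE$ denotes the expectation over independent and uniformly random $i\in[k]$ and $x,x'\in[0,1]$.
We will often use the random variable
\[c=k^2\int W_i(x,y)W_i(x',y)\dd y,\]
which satisfies $0\le c\le k^2$ and $\EE[c^2]=T(C_4)$.

\subsection{Rooted graphs}
\label{subsec:rooted}

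A \emph{rooted graph} $F^\bullet$ is a graph $F$ with one distinguished vertex, the \emph{root}.
We obtain $t_x(F^\bullet,U)$ from \eqref{eq:t} by setting the variable of the root to $x$ and integrating over the other variables.

Fix a rooted graph $G^\bullet$.
Let $J^\bullet$ be obtained from $G$ by adding a new vertex adjacent only to the root of $G^\bullet$; the new vertex is the root of $J^\bullet$.
The graph $H_n$ is obtained from $K_{n,n}$ and $n$ disjoint copies of $J^\bullet$
by identifying the $n$ roots with the $n$ vertices of one part of $K_{n,n}$.
Note that $e(H_n)=n(n+e(J))$ and $e(J)\ge 1$.

Given a $k$-coloring and $i\in[k]$, we define
\[f_i(y)=t_y(G^\bullet,W_i)\qquad\mbox{and}\qquad g_i(x)=t_x(J^\bullet,W_i)=\int W_i(x,y)f_i(y)\dd y.\]
Once the images $y_1,\ldots,y_n$ of the other part of $K_{n,n}$ are fixed, the $n$ copies of $J$ are embedded independently. Thus
\begin{equation}
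t(H_n,W_i)=\int\Biggl(\int g_i(x)\prod_{a\in[n]}W_i(x,y_a)\dd x\Biggr)^{n}\dd y_1\cdots\dd y_n.
\label{eq:Hn}
\end{equation}
The two regimes are distinguished by the measure of the set
\[A_\omega=\{y\in[0,1]: f_i(y)<\omega\mbox{ for some }i\in[k]\},\]
where $\omega>0$ is a small constant.

\subsection{Estimates on densities}

The next lemma says that the surplus of $4$-cycles controls the density of every admissible graph.

\begin{lemma}
\label{lm:estimate}
Let $k\ge 2$, fix a $k$-coloring, and set $\gamma=T(C_4)-1$.
Then $\gamma\ge 0$, and every $k$-admissible graph $F$ satisfies
\[\lvert T(F)-1\rvert\le(k+1)^{e(F)}\gamma.\]
\end{lemma}

\begin{proof}
Let $U_i=W_i-1/k$, so that $\lvert U_i\rvert\le 1$ and $U_1+\cdots+U_k=0$.
Let $\tau_i=t(K_{1,2},U_i)+t(C_4,U_i)$; both summands are integrals of squares and so are non-negative.
We first compare $\EE[\tau_i]$ with $\gamma$. Write $c=1+d+d'+q$, where
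\[d=k\int U_i(x,y)\dd y,\qquad d'=k\int U_i(x',y)\dd y,\qquad q=k^2\int U_i(x,y)U_i(x',y)\dd y.\]
We have $\EE[d]=\EE[d']=0$ and $\EE[q]=\EE[d^2]=k^2\,\EE[t(K_{1,2},U_i)]$. Hence
\[\gamma=\EE[(c-1)^2]+2\,\EE[c-1]=\EE[(c-1)^2]+2\,\EE[d^2]\ge 0.\]
As $q^2\le 3\left((c-1)^2+d^2+d'^2\right)$, we also get $k^4\,\EE[t(C_4,U_i)]=\EE[q^2]\le 3\gamma$. Therefore
\begin{equation}
\EE[\tau_i]\le\frac{\gamma}{2k^2}+\frac{3\gamma}{k^4}\le\gamma.
\label{eq:tau}
\end{equation}

For $S\subseteq E(F)$, let $F_S$ be the graph formed by the edges in $S$ and their ends.
Substituting $kW_i=1+kU_i$ and multiplying out gives
\[T(F)-1=\sum_{\emptyset\ne S\subseteq E(F)}k^{\lvert S\rvert}\,\EE[t(F_S,U_i)].\]
So it is enough to show that $\lvert\EE[t(F_S,U_i)]\rvert\le\gamma$ for each non-empty $S$.
If $F_S$ is complete, then either $F_S=K_2$, or $F_S=K_3$ and $k=2$.
In both cases $\EE[t(F_S,U_i)]=0$, since $U_1+\cdots+U_k=0$ (for $k=2$, this means $U_2=-U_1$).

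Otherwise, $F_S$ has two distinct non-adjacent vertices $v_1$ and $v_2$. For $a\in\{1,2\}$, let
\[\varphi_a=\int\prod_{w:\,v_aw\in S}U_i(z,x_w)\dd z,\]
viewed as a function of the variables $x_w$ with $w\notin\{v_1,v_2\}$.
Integrate over $x_{v_1}$ and $x_{v_2}$ first, and bound the factors of the edges avoiding $v_1$ and $v_2$ by $1$ in absolute value.
This gives $\lvert t(F_S,U_i)\rvert\le\|\varphi_1\varphi_2\|_1\le\|\varphi_1\|_2\|\varphi_2\|_2$.
If $v_a$ has degree $m\ge 1$ in $F_S$, then
\[\|\varphi_a\|_2^2=\int\left(\int U_i(z,y)U_i(z',y)\dd y\right)^m\dd z\dd z'.\]
This equals $t(K_{1,2},U_i)$ if $m=1$.
If $m\ge 2$, it is at most $t(C_4,U_i)$, because the inner integral lies in $[-1,1]$.
Thus $\lvert t(F_S,U_i)\rvert\le\tau_i$, and \eqref{eq:tau} finishes the proof.
\end{proof}

\section{Local regime}
\label{sec:local}

We first treat colorings in which most points lie in many copies of $G$ of every color.
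It is important that $\alpha$ in the next theorem does not depend on $\omega$.

\begin{theorem}
\label{thm:local}
For every $k\ge 2$ and every $k$-admissible rooted graph $G^\bullet$, there is $\alpha\in(0,1)$ with the following property.
For every $\omega\in(0,1)$, there is $n_0$ such that
$T(H_n)\ge 1$ for all $n\ge n_0$ and all $k$-colorings with $\mu(A_\omega)\le\alpha$.
\end{theorem}

\begin{proof}
Set
\[M=(k+1)^{4e(J)+4},\qquad\eta=\frac{1}{6M}\qquad\mbox{and}\qquad\alpha=\frac{\eta}{4k^2}.\]
Given $\omega$, set $u_0=(\alpha\omega)^2$ and $n_0=\lceil 2k^4/(\eta u_0)\rceil$.
Fix $n\ge n_0$ and a $k$-coloring with $\mu(A_\omega)\le\alpha$.
Let $\gamma=T(C_4)-1$ and $\varepsilon=2/n$, and note that $\varepsilon\le\eta u_0/k^4\le\eta$.

Consider the random variable $u=k^{2e(J)}g_i(x)g_i(x')$.
By \eqref{eq:Hn}, $T(H_n)$ is the $n$-th moment of
\[Z=k^{n+e(J)}\int g_i(z)\prod_{a\in[n]}W_i(z,y_a)\dd z\]
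for uniformly random $i,y_1,\ldots,y_n$.
Expanding the square and integrating over $y_1,\ldots,y_n$ shows that the second moment of $Z$ is $\EE[c^nu]$.
As $Z\ge 0$ and $n\ge 2$, two applications of Jensen's inequality yield
\begin{equation}
T(H_n)\ge\EE[c^nu]^{n/2}\ge\EE[c^2u^{\varepsilon}]^{n^2/4}.
\label{eq:jensen}
\end{equation}
We bound $c^2u^\varepsilon$ from below by a polynomial in $c$ and $u$.

\begin{claim}
\label{cl:pointwise}
For all $i$, $x$ and $x'$, we have
\[c^2u^\varepsilon\ge c^2\bigl(1+\varepsilon(u-1)\bigr)-\eta(u-1)^2.\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:pointwise}]
If $u\ge u_0$, then
\[u^\varepsilon\ge 1+\varepsilon\ln u\ge 1+\varepsilon\left(1-\frac1u\right)=1+\varepsilon(u-1)-\frac{\varepsilon}{u}(u-1)^2.\]
The claim follows on multiplying by $c^2$, since $\varepsilon c^2/u\le\varepsilon k^4/u_0\le\eta$.

Now let $u<u_0$. One of $g_i(x)$ and $g_i(x')$ is then smaller than $\alpha\omega$, say $g_i(x)$.
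Since $f_i\ge\omega$ outside $A_\omega$, we have
\[\alpha\omega>g_i(x)\ge\omega\left(\int W_i(x,y)\dd y-\alpha\right).\]
Hence $c\le k^2\int W_i(x,y)\dd y<2k^2\alpha=\eta/2$.
As $u<u_0\le 1/2$, we get
\[c^2\bigl(1+\varepsilon(u-1)\bigr)\le c^2\le\eta/4\le\eta(u-1)^2,\]
so the right side of the claimed inequality is at most zero.
\end{proof}

Each of $\EE[c^2u]$, $\EE[u]$ and $\EE[u^2]$ is equal to $T(F)$ for a graph $F$.
For the first, $F$ is $H_2$. For the second, it is the disjoint union of two copies of $J$.
For the third, it is the disjoint union of two graphs, each consisting of two copies of $J^\bullet$ with their roots identified.
These three graphs have at most $4e(J)+4$ edges,
and they are $k$-admissible because each of their triangles lies within a copy of $G$.
By Lemma~\ref{lm:estimate}, all three expectations are within $M\gamma$ of $1$.
In particular, $\EE[(u-1)^2]\le 3M\gamma$.
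Taking expectations in Claim~\ref{cl:pointwise}, we obtain
\[\EE[c^2u^\varepsilon]\ge(1-\varepsilon)(1+\gamma)+\varepsilon(1-M\gamma)-3M\eta\gamma
 =1+\left(\frac12-\varepsilon(M+1)\right)\gamma\ge 1,\]
where we used $\gamma\ge 0$ and $\varepsilon(M+1)\le 2M\eta=1/3$.
The theorem now follows from \eqref{eq:jensen}.
\end{proof}

\section{Non-local regime}
\label{sec:nonlocal}

We start with a Ramsey-type lemma:
if several colors all have few cliques, then they are simultaneously sparse on a large part.

\begin{lemma}
\label{lm:ramsey}
Let $\delta\in(0,1)$, let $h$ be a weight, and let $I$ be a finite non-empty set.
For each $i\in I$, let $W_i$ be a graphon and $r_i$ a positive integer, and set $s=\sum_{i\in I}r_i$.
Then at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} $t^h(K_{r_i},W_i)\ge(\delta^s\|h\|_1)^{r_i}$ for some $i\in I$, or
\item\label{it:b} there is a weight $h'\le h$ with $\|h'\|_1\ge\delta^s\|h\|_1$
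such that $t^{h'}(K_2,W_i)\le 2\delta\|h'\|_1^2$ for all $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. If some $r_i$ equals $1$, then \ref{it:a} holds, so assume that all $r_i$ are at least $2$.
Suppose that both conclusions fail.
Since $h'=h$ does not satisfy \ref{it:b}, there is $j\in I$ with $t^h(K_2,W_j)>2\delta\|h\|_1^2$.
Let $h_x(y)=h(y)W_j(x,y)$ and $X=\{x:\|h_x\|_1\ge\delta\|h\|_1\}$. Then
\[2\delta\|h\|_1^2<\int h(x)\|h_x\|_1\dd x\le\|h\|_1\int_Xh(x)\dd x+\delta\|h\|_1^2,\]
and so $\int_Xh(x)\dd x\ge\delta\|h\|_1$.

For $x\in X$, apply the induction hypothesis to $h_x$, with $r_j$ decreased by one.
We have $h_x\le h$ and $\delta^{s-1}\|h_x\|_1\ge\delta^s\|h\|_1$.
Hence, conclusion \ref{it:b} for $h_x$, or conclusion \ref{it:a} for $h_x$ with $i\ne j$, would give the same conclusion for $h$.
It follows that $t^{h_x}(K_{r_j-1},W_j)\ge(\delta^s\|h\|_1)^{r_j-1}$ for every $x\in X$. But then
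\[t^h(K_{r_j},W_j)=\int h(x)\,t^{h_x}(K_{r_j-1},W_j)\dd x\ge\delta\|h\|_1(\delta^s\|h\|_1)^{r_j-1}\ge(\delta^s\|h\|_1)^{r_j},\]
so \ref{it:a} holds, a contradiction.
\end{proof}

We can now treat the colorings not covered by Theorem~\ref{thm:local}.

\begin{theorem}
\label{thm:nonlocal}
For every $k\ge 2$, every rooted graph $G^\bullet$ and every $\alpha\in(0,1)$, there are $\omega\in(0,1)$ and $n_1$ such that
$T(H_n)\ge 1$ for all $n\ge n_1$ and all $k$-colorings with $\mu(A_\omega)\ge\alpha$.
\end{theorem}

\begin{proof}
Set
\[r=v(G),\qquad\delta=\frac{1}{4k},\qquad\beta=\delta^{kr}2^{-k}\alpha\qquad\mbox{and}\qquad\omega=\beta^r,\]
and choose a positive integer $n_1$ with $\omega\beta^3\left(1+\frac{1}{2k}\right)^{n_1}\ge k$.
Fix $n\ge n_1$ and a $k$-coloring with $\mu(A_\omega)\ge\alpha$.

Partition the points $y\in A_\omega$ according to the non-empty set $\{i:f_i(y)<\omega\}$.
Some class $B$ has measure at least $2^{-k}\alpha$; let $I$ be the corresponding set of colors.
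Apply Lemma~\ref{lm:ramsey} to the indicator function $1_B$ and the graphons $W_i$, $i\in I$, with all $r_i$ equal to $r$.
Here $s\le kr$, and so $\delta^s\mu(B)\ge\beta$.
Conclusion \ref{it:a} is impossible, since every $i\in I$ satisfies
\[t^{1_B}(K_r,W_i)\le t^{1_B}(G,W_i)\le\int_Bf_i(y)\dd y<\omega=\beta^r.\]
Thus there is a weight $h\le 1_B$ with $\|h\|_1\ge\beta$ for which the numbers $p_i=t^h(K_2,W_i)/\|h\|_1^2$
satisfy $p_i\le\frac{1}{2k}$ whenever $i\in I$.
As $p_1+\cdots+p_k=1$ and $I\ne\emptyset$, some color $j$ has
\[kp_j\ge\frac{k}{k-1}\left(1-\frac{1}{2k}\right)\ge 1+\frac{1}{2k}.\]
In particular, $j\notin I$. So $f_j\ge\omega$ on $B$, and therefore $f_j\ge\omega h$ everywhere.

It remains to count copies of $H_n$ of color $j$.
Let $\nu$ be the probability measure with density $h/\|h\|_1$, and let $D(x)=\int W_j(x,y)\dd\nu(y)$.
Then $\int D\dd\nu=p_j$ and $g_j\ge\omega\|h\|_1D$.
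Since $\mu\ge\|h\|_1\nu$, Jensen's inequality gives
\[\int g_j(x)D(x)^n\dd x\ge\omega\|h\|_1^2\int D^{n+1}\dd\nu\ge\omega\beta^2p_j^{n+1}.\]
Next, replace each $\mathrm{d}y_a$ in \eqref{eq:Hn} by $\|h\|_1\dd\nu(y_a)$, which cannot increase the integral,
and apply Jensen's inequality with respect to $\nu^n$:
\[t(H_n,W_j)\ge\|h\|_1^n\left(\int g_j(x)D(x)^n\dd x\right)^n\ge\left(\omega\beta^3p_j^{n+1}\right)^n.\]
Finally, $e(H_n)\ge n(n+1)$, and so the choice of $n_1$ implies that
\[T(H_n)\ge k^{e(H_n)-1}\,t(H_n,W_j)\ge\frac1k\left(\omega\beta^3(kp_j)^{n+1}\right)^n\ge k^{n-1}\ge 1.\qedhere\]
\end{proof}

\section{Main result}
\label{sec:main}

The two regimes together cover all colorings.

\begin{theorem}
\label{thm:Hn}
For every $k\ge 2$ and every $k$-admissible rooted graph $G^\bullet$,
the graph $H_n$ is $k$-common for all sufficiently large $n$.
\end{theorem}

\begin{proof}
Take $\alpha$ from Theorem~\ref{thm:local}, then $\omega$ and $n_1$ from Theorem~\ref{thm:nonlocal} for this $\alpha$,
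and then $n_0$ from Theorem~\ref{thm:local} for this $\omega$.
Let $n\ge\max\{n_0,n_1\}$.
Every $k$-coloring satisfies $\mu(A_\omega)\le\alpha$ or $\mu(A_\omega)\ge\alpha$, and $T(H_n)\ge 1$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
We may assume that $G$ is connected.
Indeed, adding a vertex with exactly one neighbor in each component creates no cycle and does not change $\max\{\chi(G),2\}$.
Choose any root of $G$, and take $n$ large enough for Theorem~\ref{thm:Hn} to apply.
The $k$-common graph $H_n$ consists of $K_{n,n}$ and $n$ copies of $G$, each attached by a bridge.
Hence it is connected, it contains $G$ as an induced subgraph, and its chromatic number is $\max\{\chi(G),2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\ell=1$, take $K_1$.
For $\ell\ge 2$, apply Theorem~\ref{thm:induced} to a triangle-free graph with chromatic number $\ell$,
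such as the one constructed by Mycielski~\cite{Myc55}.
\end{proof}

\section{Conclusion}

Ko and Lee~\cite{KL23} showed how to glue copies of any connected common graph into a common graph
with the same chromatic number and arbitrarily large connectivity.
Combined with Theorem~\ref{thm:induced}, this shows that every $K_4$-free graph
is a subgraph of common graphs of arbitrarily large connectivity.

Our argument depends on the $4$-cycles of $K_{n,n}$ and on the bridges leading to the copies of $G$.
For this reason, it does not settle either of the following two problems.

\begin{problem}[{Ko and Lee~\cite[Question 3.1]{KL23}}]
Can the chromatic number, the connectivity and the girth of a common graph all be arbitrarily large at once?
\end{problem}

\begin{problem}[{Behague, Morrison and Noel~\cite[Section 7]{BehMN25}}]
Does every $K_4$-free graph with at least one edge have a common blow-up?
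\end{problem}

\end{document}
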